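# Quantum nonlinear Schrödinger equation on the half-line with a boundary that absorbs and emits solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caudrelier, Crampé, Ragoucy and Zhang showed that integrable boundaries of arbitrary degree can absorb and emit solitons of the focusing nonlinear Schrödinger equation, and they left the quantization of these boundaries open. We quantize them in every degree and solve the scattering problem, solitons included. Quantization restores the conservation of the number of solitons: absorption becomes a resonance with a time delay of order $\ln(1/\hbar)$. A classical solution with $N$ reflected, $|\mathcal J|$ emitted and $|\mathcal K|$ absorbed solitons yields a quantum state with $N+|\mathcal J|+|\mathcal K|$ macroscopic solitons in both the past and the future. The mean number of other particles stays bounded as $\hbar\to0$. A fully charged boundary of degree one emits one soliton and $s$ free particles with limiting probability $2^{-s-1}$.

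## 1 Introduction

Integrable boundary conditions for the nonlinear Schrödinger (NLS) equation are described by Sklyanin's reflection matrices [1] and can be solved by Habibullin's Bäcklund method [2]. When the reflection matrix depends on time, the boundary has its own degrees of freedom. The simplest case was studied by Zambon [3], and it was shown in [4] to absorb or emit a soliton.

Caudrelier, Crampé, Ragoucy and Zhang [5] extended this to any degree $\mathcal N$. Their main result [5, Prop. 3.4] gives, for disjoint $\mathcal J,\mathcal K\subset\{1,\dots,\mathcal N\}$, solutions with $N$ reflected, $|\mathcal J|$ emitted and $|\mathcal K|$ absorbed solitons. In the absence of solitons they also derived a classical form of the boundary algebra of [6]. They asked how the model can be quantized, and whether absorption then requires more than that algebra.

The quantum NLS equation on the half-line has been solved for Dirichlet and Robin conditions [7, 8, 9]. Quantum boundary degrees of freedom have been coupled to the sine-Gordon model [10] and to chiral theories [11]. The closest quantum model we know of is in [12]. It treats particles on a finite interval with second-order boundary conditions that pin them at the walls, and is akin to the case $\mathcal N=1$. We know of no quantization of the family in [5], and of no quantum treatment of its absorption and emission processes.

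Our first aim is to construct and solve the quantum theory for every $\mathcal N$. We give an explicit self-adjoint Hamiltonian (Prop. 2.1), prove asymptotic completeness and compute the scattering operator (Prop. 3.2).

Our second aim is the quantum version of the main result of [5]. We determine the fate of each of its solutions (Prop. 4.2), and for $\mathcal N=1$ the full probability law of the emission (Prop. 4.3).

Several tools come from elsewhere. Our Bäcklund transformation is built from Sklyanin's normal-ordered transition matrix [13], treated by quantum stochastic calculus [14] as in input–output theory [15]. The vectors of Prop. 3.1 are, in another guise, the Rupasov–Yudson eigenvectors of the Dicke model [16]. Our constraint at $x=0$ is an interior-boundary condition in the sense of [17]. Completeness rests on the Plancherel theorem of Heckman and Opdam [18].

Section 2 defines the model, Section 3 solves it, and Section 4 treats absorption and emission. Section 5 concludes. Two steps of the proofs are placed in appendices.

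## 2 Quantum boundary conditions and Bäcklund transformation

### 2.1 Classical reflection matrices

We consider $iq_t+q_{xx}+2|q|^2q=0$ for $x\ge0$. The space part of its Lax pair is
$$U=-i\lambda\sigma_3+\begin{pmatrix}0&q\\-q^*&0\end{pmatrix}.$$
Write the boundary parameters as $\beta_j=(p_j-ib_j)/2$ with $p_j,b_j>0$, and set
$$\mathcal D_j(\lambda)=\lambda-\frac{p_j}2+\frac i2\Sigma_j,\qquad \Sigma_j=\begin{pmatrix}f_j&g_j\\ g_j^*&-f_j\end{pmatrix},\qquad f_j^2+|g_j|^2=b_j^2 .$$
The reflection matrices of [5, Prop. 2.1] are the products (see [5, App. B] and Appendix A)
$$K(\lambda)=\frac{(\mathcal D_1+p_1)\cdots(\mathcal D_{\mathcal N}+p_{\mathcal N})\,\mathcal D_{\mathcal N}\cdots\mathcal D_1}{\prod_j(\lambda-\beta_j^*)(\lambda+\beta_j)},\qquad q(0)=\sum_jg_j. \tag{2.1}$$
Their determinant is
$$\kappa(\lambda)=\prod_j\frac{(\lambda-\beta_j)(\lambda+\beta_j^*)}{(\lambda-\beta_j^*)(\lambda+\beta_j)}.$$

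### 2.2 The quantum Hamiltonian

Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R_+)$, with annihilation field $\Psi(x)$. Let $V_j$ carry a spin $\mathbf S_j$ of size $n_j/2$. Its basis $|0\rangle,\dots,|n_j\rangle$ diagonalizes the occupation number $\hat n_j=S_j^z+n_j/2$. We quantize by
$$q\to\sqrt\hbar\,\Psi,\qquad g_j\to\hbar S_j^-,\qquad f_j\to\hbar S_j^z,\qquad b_j=\hbar n_j/2 . \tag{2.2}$$
The state space is $\mathcal H=V_1\otimes\dots\otimes V_{\mathcal N}\otimes\mathcal F$. The particle number includes $\sum\hat n_j$, and we work in sectors where it is fixed. The operator statements of Sections 2 and 3 hold for all real $p_j$.

A vector $\phi$ is in $H^1$ if $x\mapsto\Psi(x)\phi$ is an $H^1$ function, that is, if its wave functions are in $H^1$. Its bulk energy is
$$\mathcal E(\phi)=\int_0^\infty\big(\|\partial_x\Psi(x)\phi\|^2-\hbar\|\Psi(x)^2\phi\|^2\big)\,dx .$$
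On the $H^1$ vectors of $\mathcal F$ with $\Psi(0)\phi=0$, this form is closed and semibounded in each sector. It defines the Dirichlet Hamiltonian $H_D=-\Delta-2\hbar\sum_{a<b}\delta(x_a-x_b)$.

Put $L_j=-\sqrt\hbar\,S_j^-$, $D_j=[L_j^\dagger,L_j]=2\hbar S_j^z$ and $Z_j=\sum_{i>j}L_i$. Define
$$\epsilon_j=\sum_{0\le m<\hat n_j}\Big(p_j^2+\hbar^2\big[(m-\tfrac{n_j}2)^2-m(n_j-m+1)\big]\Big),$$
$$h=\sum_j\Big(\epsilon_j-Z_j^\dagger D_jZ_j-Z_j^\dagger(\tfrac12D_j+ip_j)L_j-L_j^\dagger(\tfrac12D_j-ip_j)Z_j\Big). \tag{2.3}$$

**Proposition 2.1.** *The form $\mathcal E(\phi)+\langle\phi,h\phi\rangle$, on the $H^1$ vectors satisfying*
$$\Big(\Psi(0)+\sum_jL_j\Big)\phi=0, \tag{2.4}$$
*is densely defined, closed and semibounded in each sector. The associated self-adjoint operator is $H=W^{-1}H_DW$ for a unitary $W:\mathcal H\to\mathcal F$. Under (2.2), the classical symbol of $\hbar H$ is the Hamiltonian $-\mathcal I^{(3)}$ of [5, Sec. 4.1], up to a constant.*

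Condition (2.4) quantizes $q(0)=\sum g_j$. The symbol is computed in Appendix A, and the rest is proved in Section 2.3.

**Example $\mathcal N=1$.** Here $h=\epsilon_1$. Let $\psi_m$ be the wave function, in ordered coordinates, with $m$ particles in the boundary. Then (2.4) reads
$$\psi_m(0,x)=\sqrt{\hbar(m+1)(n_1-m)}\,\psi_{m+1}(x).$$
The rule $\{\cdot,\cdot\}=\frac i\hbar[\cdot,\cdot]$ gives the boundary brackets $\{g_1,g_1^*\}=-2if_1$ and $\{f_1,g_1\}=-ig_1$ of [5].

**Example $\mathcal N=2$.** The two spins interact:
$$h=\epsilon_1+\epsilon_2-2\hbar^2S_1^zS_2^+S_2^--\hbar\big(S_2^+(\hbar S_1^z+ip_1)S_1^-+\text{h.c.}\big).$$

### 2.3 Quantum Bäcklund transformation

Take one site and drop its index. Set
$$G=-ip\,\hat n-\tfrac12L^\dagger L,\qquad M=[L,G]=(\tfrac12D-ip)L,\qquad \mathcal LX=[X,G]+L^\dagger[X,L].$$
With $\mathsf A_x=\int_0^x\Psi$, the quantum stochastic equation
$$dU_x=(L\,d\mathsf A_x^\dagger-L^\dagger d\mathsf A_x+G\,dx)\,U_x,\qquad U_0=1, \tag{2.5}$$
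has a unique solution, and this solution is unitary [14]. It conserves the particle number. For $y>x$, the operator $U_yU_x^\dagger$ acts only on $V$ and on the field in $[x,y]$, and it fixes their common vacuum.

For an operator $X$ on $V$, put $X_x=U_x^\dagger XU_x$. The quantum Itô formula [14] gives
$$\frac d{dx}\langle\chi,X_x\phi\rangle=\langle\chi,(\mathcal LX)_x\phi\rangle+\langle\Psi(x)\chi,[X,L]_x\phi\rangle+\langle\chi,[L^\dagger,X]_x\Psi(x)\phi\rangle, \tag{2.6}$$
$$U_y^\dagger\mathsf A_xU_y=\mathsf A_x+\int_0^xL_{x'}\,dx'\qquad(y\ge x). \tag{2.7}$$
In integrated form, these identities extend by continuity from exponential vectors to every sector. We write $\mathcal P=\sum_a\partial_{x_a}$.

**Proposition 2.2.** *There is a unitary $W:V\otimes\mathcal F\to\mathcal F$ such that $U_x\phi\to|0\rangle\otimes W\phi$ as $x\to\infty$. Both $W$ and $W^{-1}$ preserve $H^1$, and $W^{-1}$ preserves compact support. On $H^1$,*
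$$\Psi(0)W=W(\Psi(0)+L),\qquad \mathcal PW=W\big(\mathcal P+G-L^\dagger\Psi(0)\big), \tag{2.8}$$
$$\mathcal E(W\phi)=\mathcal E(\phi)+\langle\phi,\epsilon\phi\rangle-\langle\Psi(0)\phi,D\Psi(0)\phi\rangle-2\,\mathrm{Re}\langle\Psi(0)\phi,M\phi\rangle. \tag{2.9}$$

*Proof. Unitarity.* If $\chi\in\mathcal F$ is supported in $[0,x_0]$, then $\iota\chi=U_x^\dagger(|0\rangle\otimes\chi)$ does not depend on $x\ge x_0$ and is supported in $[0,x_0]$. This defines an isometry $\iota$.

If $\phi$ is supported in $[0,x_0]$, then for $x>x_0$ equation (2.6) gives
$$\frac d{dx}\langle\phi,\hat n_x\phi\rangle=-\langle\phi,(L^\dagger L)_x\phi\rangle\le-\hbar\langle\phi,\hat n_x\phi\rangle,$$
because $L^\dagger L=\hbar\hat n(n-\hat n+1)$. Hence $U_x\phi=|0\rangle\otimes\chi_x+o(1)$ with $\chi_x$ supported in $[0,x]$, and $\phi=\lim\iota\chi_x$. So $\iota$ is onto, and we set $W=\iota^{-1}$.

*Regularity.* Letting $y\to\infty$ in (2.7) gives, for almost every $x$,
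$$\Psi(x)W\phi=W(\Psi(x)+L_x)\phi. \tag{2.10}$$
Thus $x\mapsto L_x\phi$ is in $L^2$. By (2.6) its derivative is $M_x\phi+D_x\Psi(x)\phi$, which is also in $L^2$. In each sector both norms are $O(\|\phi\|)$. Therefore $W^{\pm1}$ are bounded on $H^1$, and setting $x=0$ gives the first relation in (2.8).

*Energy.* By density we may take the wave functions of $\phi$ smooth up to the boundary and compactly supported. Put $\phi_1=\Psi(x)\phi$ and $\phi_2=\Psi(x)^2\phi$, and omit the subscript $x$ on operators. Differentiating (2.10) gives the first identity below. For the second, apply (2.10) again at $y>x$, where $\Psi(y)$ commutes with $L_x$, and let $y\downarrow x$:
$$\partial_x\Psi(x)W\phi=W(\phi_1'+D\phi_1+M\phi),\qquad \Psi(x)^2W\phi=W(\phi_2+2L\phi_1+L^2\phi).$$
Let $Y(x)=\langle\phi_1,D\phi_1\rangle+2\,\mathrm{Re}\langle\phi_1,M\phi\rangle-\langle\phi,\epsilon\phi\rangle$. By (2.6) and the chain rule,
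$$\begin{aligned}Y'={}&2\,\mathrm{Re}\langle\phi_1',D\phi_1+M\phi\rangle+2\,\mathrm{Re}\langle\phi_2,[D,L]\phi_1+[M,L]\phi\rangle\\&+\langle\phi_1,(\mathcal LD+[L^\dagger,M]+[M^\dagger,L])\phi_1\rangle\\&+2\,\mathrm{Re}\langle\phi_1,(\mathcal LM+[L,\epsilon])\phi\rangle-\langle\phi,(\mathcal L\epsilon)\phi\rangle .\end{aligned}$$
The definition of $\epsilon$ means that $[L,\epsilon]=(p^2+\frac14D^2-\hbar L^\dagger L)L$. Together with $[D,L]=-2\hbar L$, this gives
$$[M,L]=-\hbar L^2,\qquad \mathcal LD+[L^\dagger,M]+[M^\dagger,L]=D^2-4\hbar L^\dagger L,$$
$$\mathcal LM+[L,\epsilon]=DM-2\hbar L^\dagger L^2,\qquad -\mathcal L\epsilon=M^\dagger M-\hbar L^{\dagger2}L^2 .$$
Substituting, we find
$$Y'=\|\phi_1'+D\phi_1+M\phi\|^2-\hbar\|\phi_2+2L\phi_1+L^2\phi\|^2-\|\phi_1'\|^2+\hbar\|\phi_2\|^2 .$$
Since $\epsilon|0\rangle=0$, we have $Y(\infty)=0$. Integration gives (2.9).

*Momentum.* In the same way,
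$$\frac d{dx}\langle\phi,L^\dagger\phi_1-G\phi\rangle=\langle\phi_1+L\phi,\ \phi_1'+D\phi_1+M\phi\rangle-\langle\phi_1,\phi_1'\rangle .$$
Integration and polarization give the second relation in (2.8). ∎

*Proof of Proposition 2.1.* Let $W=W_{\mathcal N}\cdots W_1$, where $W_j$ is the map of site $j$. By (2.8), $W$ maps the $H^1$ vectors satisfying (2.4) onto the form domain of $H_D$.

Apply (2.9) at each step. At step $j$, condition (2.4) replaces $\Psi(0)$ by $-(L_j+Z_j)$. Using $L^\dagger DL=L^\dagger M+M^\dagger L$ and $DL-M=(\frac12D+ip)L$, we get $\mathcal E(W\phi)=\mathcal E(\phi)+\langle\phi,h\phi\rangle$. ∎

## 3 Quantum solitons on the half-line

### 3.1 Bethe vectors

Put $\omega(u,v)=1-i\hbar/(u-v)$. For distinct $k_1,\dots,k_d\in\mathbb C$, let $|k\rangle$ have the wave function
$$\sum_{\pi\in S_d}\ \prod_{a<b}\omega(k_{\pi a},k_{\pi b})\ e^{i\sum_ak_{\pi a}x_a},\qquad 0<x_1<\dots<x_d .$$
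An index set used as an argument denotes a product over the corresponding rapidities. For one site, set
$$z=p+\frac{i\hbar n}2,\qquad \alpha(k)=\frac i{k+z},\qquad t(k)=\frac{k+z^*}{k+z}.$$

**Proposition 3.1.** *If no $k_a$ equals $-z$, then, tested against compactly supported vectors,*
$$W^{-1}|k\rangle=\Phi_k:=\sum_{I\sqcup J=\{1,\dots,d\}}\alpha(I)\,t(J)\,\omega(I,J)\ (L^\dagger)^{|I|}|0\rangle\otimes|k_J\rangle. \tag{3.1}$$

*Proof.* By analytic continuation we may assume $\mathrm{Im}\,k_a>0$, so that all vectors are in $H^1$. For $|I|=m$, put $c_m=\hbar m(n-m+1)$ and $e_I=-i\sum_{a\in I}(k_a+p)$. Summing the residues in $u$ of $\omega(I,u)$ and $\omega(u,I)$, and of their products with $u$, gives
$$\sum_{a\in I}\frac{t(k_a)}{\alpha(k_a)}\,\omega(I\setminus a,a)=e_I-\frac{c_m}2,\qquad \sum_{a\in I}\frac{\omega(a,I\setminus a)}{\alpha(k_a)}=e_I+\frac{c_m}2 .$$
We also have $L(L^\dagger)^m|0\rangle=c_m(L^\dagger)^{m-1}|0\rangle$ and $\Psi(0)|k\rangle=\sum_a\omega(a,\hat a)|k_{\hat a}\rangle$, where $\hat a$ is the complement of $a$. Comparing the coefficients of each $|k_J\rangle$ yields
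$$\big(\mathcal P+G-L^\dagger\Psi(0)\big)\Phi_k=i\sum_ak_a\,\Phi_k,\qquad(\Psi(0)+L)\Phi_k=\sum_a\omega(a,\hat a)\,\Phi_{k_{\hat a}} .$$
By (2.8) and induction on $d$, the vector $W\Phi_k-|k\rangle$ is annihilated by $\mathcal P-i\sum k_a$ and by $\Psi(0)$. It solves a transport equation with zero boundary data, so it vanishes. ∎

Gaudin's Dirichlet eigenfunctions [7] are
$$\psi_k^D(x)=\sum_w\mathrm{sg}(w)\,C(wk)\,e^{i\,wk\cdot x},\qquad C(k)=\prod_{a<b}\Big(1+\frac{i\hbar}{k_b-k_a}\Big)\Big(1+\frac{i\hbar}{k_b+k_a}\Big).$$
Here $w$ runs over signed permutations and $\mathrm{sg}(w)$ is the product of the signs. These functions vanish at $x_1=0$ and satisfy $(\partial_{a+1}-\partial_a+\hbar)\psi^D_k=0$ at $x_a=x_{a+1}$. They are linear combinations of the vectors $|\pm k_1,\dots,\pm k_d\rangle$.

Now iterate (3.1) over the sites, and use $\sum_\pi\prod_{a<b}\omega(k_{\pi a},k_{\pi b})=l!$ for $l$ rapidities. The component of $\Phi_k^D=W^{-1}\psi_k^D$ with $l$ particles in the boundary is then
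$$\sum_w\mathrm{sg}(w)\,C(wk)\,v_l(wk)\prod_{a>l}\mathsf t\big((wk)_a\big)\ e^{i\,wk\cdot x}\Big|_{x_1=\dots=x_l=0},\qquad \mathsf t=\prod_jt_j. \tag{3.2}$$
The boundary vector $v_l(k)$ is rational, and it is regular when the $k_a$ are distinct and avoid the $-z_j$. The vector $v_0$ is the empty boundary.

### 3.2 Scattering of solitons

A quantum soliton of size $m$ and momentum $P$ per particle is the string of rapidities $P+i\hbar(a-\frac{m+1}2)$, $a=1,\dots,m$. Let $\mathfrak X$ be the set of all lists $(m_1,P_1;\dots;m_r,P_r)$ with $0<P_1<\dots<P_r$, equipped with Lebesgue measure in $P$. The empty list stands for the vacuum.

Let $k^+$ be the concatenation of these strings, and let $k^-$ be the same with $P\to-P$. Put
$$d=\sum_\ell m_\ell,\qquad E=\sum_a(k_a^+)^2,\qquad \gamma=\prod_\ell\frac{\hbar^{m_\ell-1}\,m_\ell!^2}{2\pi m_\ell}.$$
Fix the sizes, and let $F(P)$ be smooth and compactly supported away from the hyperplanes $P_\ell=|p_j|$. The free packet $\phi_F^\pm(t)$ has an empty boundary and the wave function
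$$\sqrt\gamma\int F(P)\,e^{ik^\pm\cdot x-iEt}\,dP .$$

**Proposition 3.2.** *The limits $\Omega_\pm F=\lim_{t\to\pm\infty}e^{itH}\phi_F^\pm(t)$ exist. They extend to unitary maps $L^2(\mathfrak X)\to\mathcal H$ with $H\Omega_\pm=\Omega_\pm E$. The scattering operator $\Omega_+^{-1}\Omega_-$ is multiplication by*
$$S=(-1)^d\,\frac{C(k^+)}{C(k^-)}\prod_a\kappa(-k_a^+/2). \tag{3.3}$$
*In particular, the number, sizes and speeds of the solitons are conserved, and the vacuum is the only bound state. The boundary always empties: $\hat n_je^{-itH}\phi\to0$ as $t\to\pm\infty$ for every $\phi\in\mathcal H$.*

*Proof.* Take $k=k^+$ and write $wk\cdot x=k\cdot y$, so that $y$ is a signed permutation of $x$. Then $C(wk)$ is the product of $1+i\hbar/(\rho\cdot k)$ over the roots $\rho=\pm e_a\pm e_b$ with $\rho\cdot y>0$. It vanishes unless $y$ increases along each string. In the surviving terms,
$$e^{ik\cdot y}=\prod_\ell\exp\Big(im_\ell P_\ell\,\bar y_\ell-\frac\hbar2\sum_{a<b\ \text{in string}\ \ell}|y_a-y_b|\Big), \tag{3.4}$$
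where $\bar y_\ell$ is the mean of $y$ over string $\ell$.

It follows that $\int Fe^{-iEt}\psi^D_k\,dP$ and $\int Fe^{-iEt}\Phi^D_k\,dP$ decrease rapidly in $x$, with their derivatives. By Green's formula the first solves the Schrödinger equation for $H_D$. The second is its image under $W^{-1}$, so it solves the equation for $H$.

Let $t\to\pm\infty$, and apply nonstationary phase in $P$ to each term of (3.2). Up to $o(1)$ in norm, only points with $\bar y/2t$ in a small neighbourhood of $\mathrm{supp}\,F$ contribute. By (3.4) we may also require each string to have diameter at most $|t|^{1/2}$. At such points every $y_a$ is nonzero with the sign of $t$, and the strings are separated and ordered by speed. This forces $l=0$ and $wk=k^\pm$. Therefore
$$\Omega_\pm F=\sqrt\gamma\int\frac{F(P)}{N_\pm}\,\Phi^D_{k^+}\,dP,\qquad N_\pm=(\pm1)^d\,C(k^\pm)\prod_a\mathsf t(k_a^\pm). \tag{3.5}$$
The product of the $\mathsf t$'s has modulus one, and $C(k^-)=C(k^+)^*\neq0$. Since $\mathsf t(k)/\mathsf t(-k)=\kappa(-k/2)$, the ratio $N_+/N_-$ is (3.3).

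In the squared norm of a free packet, a separated string contributes $2\pi/m$ from its centre. Its internal gaps contribute $\prod_{a=1}^{m-1}(\hbar a(m-a))^{-1}$. These factors cancel $\gamma$. Packets with different lists of sizes concentrate on disjoint sets. So $\Omega_\pm$ are isometries with the same range, and Appendix B shows that this range is $\mathcal H$.

There are no other bound states because $\nabla_PE\ne0$. The boundary empties for the packets (3.5), and these span a dense set. ∎

**Remark 3.3.** Formula (3.3) is a product of two-body amplitudes and of the scalar reflection amplitude $-\kappa(-k/2)$. This is the form produced by the boundary algebra of [6], continued to strings. The asymptotic states therefore need no transmitted channel and no excited boundary states, which answers the question raised in [5].

Absorption survives as a resonance. For one string, the product in (3.3) equals
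$$\prod_j\prod_\pm\prod_\nu\frac{P\pm p_j-i\hbar\nu}{P\pm p_j+i\hbar\nu},\qquad \nu=\tfrac{|m-n_j|+1}2,\ \tfrac{|m-n_j|+3}2,\ \dots,\ \tfrac{m+n_j-1}2 .$$
The derivative of its phase with respect to $E$ is the Wigner time delay relative to the Dirichlet wall:
$$\Delta t=\frac1{mP}\sum_{j,\pm,\nu}\frac{\hbar\nu}{(P\pm p_j)^2+\hbar^2\nu^2}.$$
Let $\hbar\to0$ with $\hbar m$, $P$ and the $\beta_j$ fixed. These are bounded Riemann sums unless $(m,P)=(n_j,p_j)$ for some $j$. In that case a harmonic sum appears, and
$$\Delta t=\#\{i:\beta_i=\beta_j\}\ \frac{\ln(1/\hbar)}{8\,|\mathrm{Re}\,\beta_j\ \mathrm{Im}\,\beta_j|}+O(1). \tag{3.6}$$
The delay thus diverges exactly for the solitons that the classical boundary can absorb.

## 4 Absorption and emission of solitons by the boundary

A unit vector $\phi$ defines the probability density $|\Omega_+^{-1}\phi|^2=|\Omega_-^{-1}\phi|^2$ on $\mathfrak X$. We call it the *soliton law* of $\phi$. It describes both the incoming and the outgoing state. Put
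$$\xi_\ell=\frac{P_\ell}2+\frac{i\hbar m_\ell}4,\qquad \mathcal B_\xi(\lambda)=\frac{(\lambda-\xi)(\lambda+\xi^*)}{(\lambda-\xi^*)(\lambda+\xi)},\qquad \Lambda(\lambda)=\prod_\ell\mathcal B_{\xi_\ell}(\lambda).$$

### 4.1 Quantum double-row monodromy

Add an auxiliary site $0$ with $n_0=1$ and $p_0=u\in\mathbb R$. Denote its Bäcklund map by $W_0(u)$, and set
$$\Pi_j=\tfrac12+2\,\mathbf S_0\cdot\mathbf S_j,\qquad R_j(u)=\frac{u-p_j+i\hbar\Pi_j}{u-p_j+i\hbar(n_j+1)/2},$$
$$\mathcal T(u)=R_{\mathcal N}(u)\cdots R_1(u)\,W_0(u)^{-1}.$$
Since $\Pi_j^2=(n_j+1)^2/4$, each $R_j$ is unitary. So is $\mathcal T(u):\mathcal H\to\mathbb C^2\otimes\mathcal H$.

**Proposition 4.1.** *For real $\lambda$, we have $\Omega_+\Lambda(\lambda)\Omega_+^{-1}=\mathcal T(-2\lambda)^\dagger\,\mathcal T(2\lambda)$.*

*Proof.* The Hamiltonian of site $0$ alone depends on $u$ only through $u^2$. Hence (3.5) gives the same wave operator for $u$ and for $-u$. So $W_0(-u)W_0(u)^{-1}$ multiplies $\psi^D_k$ by the ratio of the two products $\prod_at_0(k_a)$. On a string this product telescopes to
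$$\frac{P+u-i\hbar m/2}{P+u+i\hbar m/2},$$
and the ratio is $\Lambda(u/2)$. Thus
$$\Omega_+\Lambda(u/2)\Omega_+^{-1}=W^{-1}W_0(-u)W_0(u)^{-1}W .$$

It remains to show that $W_0(u)^{-1}W=W\mathcal T(u)$, which is the usual exchange relation [13]. By Itô's formula, $U^{(j)}_xU^{(0)}_x$ and $U^{(0)}_xU^{(j)}_x$ solve (2.5) with $L=L_0+L_j$ and, respectively,
$$G_\pm=-ip_j(\hat n_0+\hat n_j)-\tfrac12L^\dagger L-i(u-p_j)\hat n_0\pm\tfrac\hbar2[\hat n_0,\Pi_j].$$
The operator $\Pi_j$ commutes with the total spin. It anticommutes with $[\hat n_0,\Pi_j]$ because $\Pi_j^2$ is a scalar. It follows that $R_jG_+=G_-R_j$.

By uniqueness, $R_jU^{(j)}_xU^{(0)}_x=U^{(0)}_xU^{(j)}_xR_j$. Since $R_j$ fixes the empty state, the limit $x\to\infty$ gives $W_jW_0=W_0W_jR_j$. Iterating over $j$ finishes the proof. ∎

### 4.2 Quantization of the classical multi-soliton solutions

Take classical data $(q,\Sigma_1,\dots,\Sigma_{\mathcal N})$ with $q$ of Schwartz class on $[0,\infty)$. Let $T(x;\lambda)$ solve $T_x=UT$ with $T(0;\lambda)=1$. As in [5], put
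$$T(\lambda)=\lim_{x\to\infty}e^{i\lambda x\sigma_3}T(x;\lambda),\qquad \mathbb K(\lambda)=T(\lambda)K(-\lambda)T(-\lambda)^{-1}.$$
We call the data *reflectionless with spectrum* $\zeta_1,\dots,\zeta_{r_0}$ if
$$\mathbb K_{11}=\Theta:=\prod_{i=1}^{r_0}\mathcal B_{\zeta_i}.$$
Here the $\zeta_i$ lie in the open first quadrant. They may coincide, so higher-order solitons are included.

In the notation of [5], the solutions of its Prop. 3.4 have
$$\mathbb K_{11}=\frac{A(\lambda)}{\varphi(\lambda)}=\frac{\varphi(-\lambda)}{\varphi(\lambda)}\prod_{\ell=1}^N\mathcal B_{\mu_\ell}=\prod_{\ell=1}^N\mathcal B_{\mu_\ell}\prod_{j\in\mathcal J\cup\mathcal K}\mathcal B_{\beta_j^*}.$$
They are therefore reflectionless with $r_0=N+|\mathcal J|+|\mathcal K|$. The static data $q=0$, $f_j=\pm b_j$ are also reflectionless, with spectrum $\{\beta_j^*:f_j=b_j\}$.

Take $n_j=\lceil2b_j/\hbar\rceil$. Let $\phi_\hbar$ be the product of the spin coherent states directed along the $\Sigma_j$ and of the normalized field coherent state of amplitude $q/\sqrt\hbar$.

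**Proposition 4.2.** *Let the data be reflectionless. Fix disjoint closed discs in the open first quadrant, centred at the distinct $\zeta_i$. As $\hbar\to0$, the soliton law of $\phi_\hbar$ has the following properties.*

1. *$\mathbb E\,\|\Lambda-\Theta\|^2_{L^2(\mathbb R)}=O(\hbar)$.*
2. *With probability $1-O(\hbar)$, each disc contains exactly as many $\xi_\ell$ as $\zeta_i$, counted with multiplicity.*
3. *The expected total number of particles in all the other strings is $O(1)$.*

Thus every classically absorbed soliton comes out again, and every classically emitted soliton had come in before. Only a bounded mean number of particles, out of order $1/\hbar$, lies outside the $r_0$ solitons. Proposition 4.3 shows that this number need not tend to zero.

*Proof.* (1) Use the basis $e_1=|1\rangle$, $e_2=|0\rangle$ at site $0$. Between coherent states, (2.5) reduces to the ordinary differential equation with matrix $U(x;\lambda')-i\lambda'$, where $u=2\lambda$ and $\lambda'=\lambda-i\hbar/4$. Hence, for $v\in\mathbb C^2$,
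$$\big\langle\phi_\hbar,\,W_0(2\lambda)(v\otimes\phi_\hbar)\big\rangle=e_2^{\mathsf T}\,T(\lambda-i\hbar/4)\,v .$$
The triangular representation of Jost solutions [19] gives
$$e_2^{\mathsf T}T(\lambda)=e_2^{\mathsf T}+\int_0^\infty\mathsf g(x)e^{-2i\lambda x}dx$$
with $\mathsf g$ of Schwartz class. The $\lambda$-derivative of this row is therefore $O((1+|\lambda|)^{-2})$ in the closed lower half-plane. For real $\lambda$, choose the unit vector $v=T(\lambda)^{-1}e_2$. We obtain
$$\|W_0(2\lambda)^{-1}\phi_\hbar-v\otimes\phi_\hbar\|^2=O\big(\hbar(1+|\lambda|)^{-2}\big).$$
On the spin coherent state, $\hbar\Pi_j$ acts as $\Sigma_j+O(\sqrt\hbar)$. Therefore
$$\mathcal T(2\lambda)\phi_\hbar=\eta(\lambda)\otimes\phi_\hbar+O\Big(\frac{\sqrt\hbar}{1+|\lambda|}\Big),\qquad \eta(\lambda)=\frac{\mathcal D_{\mathcal N}\cdots\mathcal D_1}{\prod_j(\lambda-\beta_j)}\,T(\lambda)^{-1}e_2 .$$
The vector $\eta(\lambda)$ has norm one. By (2.1) and $\mathbb K(-\lambda)=\mathbb K(\lambda)^{-1}$,
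$$\langle\eta(-\lambda),\eta(\lambda)\rangle=\mathbb K_{22}(-\lambda)/\kappa(\lambda)=\mathbb K_{11}(\lambda).$$
This has modulus one, so $\eta(\lambda)=\Theta(\lambda)\eta(-\lambda)$. Proposition 4.1 now gives
$$\mathbb E|\Lambda(\lambda)-\Theta(\lambda)|^2=\|\mathcal T(2\lambda)\phi_\hbar-\Theta(\lambda)\mathcal T(-2\lambda)\phi_\hbar\|^2=O\big(\hbar(1+|\lambda|)^{-2}\big).$$
Integration over $\lambda$ proves (1).

(2) Let $\delta=\|\Lambda-\Theta\|_{L^2}$. The function $\Lambda-\Theta$ belongs to the Hardy space of the upper half-plane, so it is $O(\delta)$ on a neighbourhood of the discs. By Rouché's theorem, the count is correct when $\delta$ is below a fixed small $\delta_0$. By (1), the opposite event has probability $O(\hbar)$.

(3) Suppose $\delta\le\delta_0$. Write $\Lambda=\Lambda_1\Lambda_2$, where $\Lambda_1$ collects the strings in the discs. The power sums of the zeros in a disc are contour integrals of $\lambda^j\Lambda'/\Lambda$. They differ by $O(\delta)$ from those of $\Theta$, and so do the elementary symmetric functions of these zeros. Hence $\|\Lambda_1-\Theta\|_{L^2}=O(\delta)$, and
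$$\|\Lambda_2-1\|_{L^2}=\|\Lambda-\Lambda_1\|_{L^2}=O(\delta).$$
Closing the contour in $\int2\,\mathrm{Re}(1-\Lambda_2)\,d\lambda$ gives $\|\Lambda_2-1\|_{L^2}^2=2\pi\hbar s$, where $s$ is the number of particles in the other strings. So $s=O(\delta^2/\hbar)$, which has bounded mean by (1).

On the event $\delta>\delta_0$, bound $s$ by the total particle number $d$. Its mean and variance are $O(1/\hbar)$. The contribution of this event is at most
$$\mathbb E[d]\,\mathrm{Prob}(\delta>\delta_0)+\sqrt{\mathrm{Var}(d)\,\mathrm{Prob}(\delta>\delta_0)}=O(1).\qquad ∎$$

### 4.3 Example $\mathcal N=1$: the law of the emission

Take a fully charged boundary and an empty half-line, $\phi=|n\rangle\otimes\mathrm{vac}$. The corresponding classical data are static, but the quantum state decays.

**Proposition 4.3.** *For every $n$, the soliton law of $\phi$ has the density*
$$\frac{\hbar^n\,n!^2\,\gamma}{|C(k)|^2}\prod_{a=1}^n\frac{4|k_a|^2}{|k_a^2-z^2|^2},\qquad k=k^+,\quad z=p+ib. \tag{4.1}$$
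*Fix $p,b>0$, put $\theta=\arctan(b/p)$, and let $n\to\infty$ with $\hbar=2b/n$. The law then converges in total variation, in the following variables.*

* *With probability $2^{-s-1}$, for $s=0,1,2,\dots$, the boundary emits one soliton of size $n-s$ and $s$ single particles.*
* *Given $s$, the soliton has $P=p+\hbar y$, where $y$ has the Meixner density*
$$\frac{(2\cos\theta)^{s+1}}{2\pi\,s!}\,e^{2\theta y}\,\Big|\Gamma\Big(\frac{s+1}2+iy\Big)\Big|^2. \tag{4.2}$$
* *Given $s$ and $y$, the momenta of the single particles are independent, with density $\varrho(k)=4bk^2/(\pi|k^2-z^2|^2)$ on $k>0$.*

*Proof.* We first note the identity
$$\sum_{\sigma\in\{\pm1\}^n}\ \prod_a\sigma_a(z-\sigma_ak_a)\prod_{a<b}\Big(1+\frac{i\hbar}{\sigma_ak_a+\sigma_bk_b}\Big)=\prod_a(-2k_a).$$
Indeed, the left side times $\prod_{a<b}(k_a^2-k_b^2)$ is an antisymmetric polynomial, odd in each variable. So the left side is a polynomial divisible by $\prod k_a$. Its degree is at most $n$, and its top-degree part fixes the constant.

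Since $\|(L^\dagger)^n|0\rangle\|=\hbar^{n/2}n!$, formula (3.1) gives
$$|\langle\phi,\Phi^D_k\rangle|=\hbar^{n/2}\,n!\prod_a\Big|\frac{2k_a}{k_a^2-z^2}\Big| .$$
With (3.5), this proves (4.1).

Now fix $s$, $y$ and distinct momenta $k_1,\dots,k_s\neq p$ for the single particles. Put $m=n-s$ and $c=(s+1)/2$. The factors of $C$ internal to the long string telescope to
$$m!\,\prod_{a\ \text{in the string}}2k_a\ \Big/\ \prod_{j=0}^{m-1}(2P-i\hbar j).$$
The factors between this string and a single particle also telescope, and their modulus tends to $1$. The factors between two single particles tend to $1$. Up to a factor $1+o(1)$, the density in $(y,k_1,\dots,k_s)$ is therefore
$$\frac{\hbar^s\,n!^2}{2\pi m}\,\frac{|\Gamma(c+iy)|^2}{|\Gamma(m+c+iy)|^2}\ \prod_{j=0}^{m-1}\frac{4P^2+\hbar^2j^2}{(P+p)^2+\hbar^2(j+c)^2}\ \prod_{i=1}^s\frac{\varrho(k_i)}{2b}.$$
By Stirling's formula, $n!^2/|\Gamma(m+c+iy)|^2\sim n^{s+1}$. The logarithm of the middle product tends to
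$$\int_0^{2b}\frac{4py-2cv}{4p^2+v^2}\,dv=2\theta y+(s+1)\ln\cos\theta .$$
So the density converges pointwise to $2^{-s-1}\,s!\prod_i\varrho(k_i)$ times (4.2). The factor $s!$ accounts for the ordering of the momenta.

A residue computation gives $\int_0^\infty\varrho=1$, and (4.2) is the normalized Meixner–Pollaczek weight. The limit therefore has total mass $\sum_s2^{-s-1}=1$. Scheffé's lemma gives convergence in total variation. ∎

## 5 Conclusions

The boundaries of [5] have a self-adjoint, exactly solvable quantization in every degree, with $4|\mathrm{Im}\,\beta_j|/\hbar$ an integer. Their scattering is complete and elastic, so the loss or gain of solitons is a purely classical phenomenon. In the quantum theory it appears as the divergent delay (3.6).

The link with the classical model has been proved for the Hamiltonian, the boundary constraint and the scattering data. We have not proved that the quantum evolution converges to the classical one at finite times. The analogue of the limit law in Proposition 4.3 for several charged sites also remains open.

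## Appendix A Classical symbol of the Hamiltonian

Let $\hat K$ be the polynomial numerator of a reflection matrix of [5]. It satisfies $\hat K(\lambda^*)^\dagger=\mathrm{adj}\,\hat K(\lambda)=\hat K(-\lambda)$. Choose $\Sigma_1$ so that $\mathcal D_1(\beta_1)$ annihilates a null vector of $\hat K(\beta_1)$. These symmetries and $p_1\ne0$ show that $(\mathcal D_1+p_1)^{-1}\hat K\mathcal D_1^{-1}$ is a polynomial with the same symmetries. Induction gives (2.1).

Expand
$$\hat K=\lambda^{2\mathcal N}\Big(1+\frac{i\Sigma}\lambda+\frac\tau{\lambda^2}+\frac{i\Xi}{\lambda^3}+\dots\Big),\qquad \Sigma=\begin{pmatrix}F&w\\ w^*&-F\end{pmatrix},$$
where $\tau$ is a scalar. The Hamiltonian of [5] is $\int(|q_x|^2-|q|^4)\,dx+E_\partial$, with
$$E_\partial=4\,\Xi_{11}-\tfrac23F\,(3|w|^2+2F^2+6\tau).$$
Let $\Sigma,\tau,\Xi$ now refer to the sites $i>j$, so that $w=\sum_{i>j}g_i$. Put $c=f_jF+\mathrm{Re}(g_jw^*)$. Replacing $\hat K$ by $(\mathcal D_j+p_j)\hat K\mathcal D_j$ gives
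$$\Sigma\to\Sigma+\Sigma_j,\qquad \tau\to\tau-\tfrac14(p_j^2+b_j^2)-c,$$
$$\Xi\to\Xi+(\tau-\tfrac c2)\Sigma_j+\tfrac14(b_j^2-p_j^2)\Sigma+\tfrac{ip_j}4[\Sigma,\Sigma_j].$$
In the increment of $E_\partial$, all terms containing $F$ or $\tau$ cancel, using $f_j^2+|g_j|^2=b_j^2$. What remains is
$$\tfrac23f_j^3+(p_j^2-b_j^2)f_j-2f_j|w|^2-2\,\mathrm{Re}\big[(f_j+ip_j)g_jw^*\big]. \tag{A.1}$$
Under (2.2) we have $\sqrt\hbar L_j\to-g_j$, $\sqrt\hbar Z_j\to-w$ and $D_j\to2f_j$. Moreover, $\hbar\epsilon_j$ is a Riemann sum for $\int_{-b_j}^{f_j}(p_j^2-b_j^2+2f^2)\,df$. So the $j$-th term of $\hbar h$ has the symbol (A.1), up to a constant. ∎

## Appendix B Completeness in Proposition 3.2

Since $W$ is unitary, it suffices to show that the packets of the $\psi^D_{k^+}$ span the $d$-particle sector of $\mathcal F$. For $d=1$ this is the sine transform.

For $d\ge2$, let $\mathcal W$ be the Weyl group of type $D_d$. Let $\varphi_k$ be the $\mathcal W$-invariant function on $\mathbb R^d$ that equals $\sum_{w\in\mathcal W}C(wk)e^{i\,wk\cdot x}$ on $|x_1|<x_2<\dots<x_d$. It is entire in $k$. We use the attractive Plancherel theorem of [18] in the following form.

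> There is a positive measure $\mu$ such that $\|\chi\|^2=\int|\langle\varphi_k,\chi\rangle|^2d\mu(k)$ for all invariant test functions $\chi$ supported away from the root hyperplanes. It is a finite sum of measures, each absolutely continuous on a real affine space $i\hbar c+R^\perp$. Here $R$ is a parabolic root subsystem and $R^\perp\subset\mathbb R^d$ is its orthogonal complement. The point $c$ is a distinguished point of $R$, that is, half the neutral element of a distinguished nilpotent orbit.

Up to signed permutations, $R=A_{m_1-1}\times\dots\times A_{m_r-1}\times D_j$ with $j=0$ or $j\ge2$. The distinguished points of type $A$ are the strings. Those of $D_j$ correspond to partitions of $2j$ into distinct odd parts [20], so they have a zero coordinate.

Extend a half-line wave function $\chi$ to be symmetric and odd in each variable. Let $k'=(-k_1,k_2,\dots,k_d)$. Then $\psi^D_k=\varphi_k-\varphi_{k'}$ and $\langle\varphi_k,\chi\rangle=\frac12\langle\psi^D_k,\chi\rangle$. This vanishes when $k$ has a zero coordinate, because then $k'\in\mathcal Wk$. So only the spaces with $j=0$ contribute. Almost every point of these spaces is a signed permutation of some $k^+$.

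Suppose that $\chi$ is orthogonal to the range of the isometry $W\Omega_+$, and take odd test functions $\chi_i\to\chi$. Then $(W\Omega_+)^\dagger\chi_i\to0$ in $L^2(\mathfrak X)$. By (3.5), along a subsequence, $\langle\varphi_k,\chi_i\rangle\to0$ for $\mu$-almost every $k$. Fatou's lemma gives
$$\|\chi_i\|^2\le\liminf_l\|\chi_i-\chi_l\|^2=\|\chi_i-\chi\|^2 .$$
Letting $i\to\infty$ shows that $\chi=0$. ∎

## References

1. E. K. Sklyanin, Funct. Anal. Appl. 21 (1987) 164; J. Phys. A 21 (1988) 2375.
2. I. T. Habibullin, *Integrable initial-boundary-value problems*, Theor. Math. Phys. 86 (1991) 28.
3. C. Zambon, *The classical nonlinear Schrödinger model with a new integrable boundary*, JHEP 08 (2014) 036.
4. V. Caudrelier, N. Crampé, C. Mbala Dibaya, *Nonlinear mirror image method for nonlinear Schrödinger equation: absorption/emission of one soliton by a boundary*, arXiv:2107.02747.
5. V. Caudrelier, N. Crampé, E. Ragoucy, C. Zhang, *Nonlinear Schrödinger equation on the half-line without a conserved number of solitons*, arXiv:2206.13978.
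6. A. Liguori, M. Mintchev, L. Zhao, *Boundary exchange algebras and scattering on the half line*, Commun. Math. Phys. 194 (1998) 569.
7. M. Gaudin, *Boundary energy of a Bose gas in one dimension*, Phys. Rev. A 4 (1971) 386.
8. M. Gattobigio, A. Liguori, M. Mintchev, *The nonlinear Schrödinger equation on the half line*, arXiv:hep-th/9811188.
9. J. De Nardis, A. Krajenbrink, P. Le Doussal, T. Thiery, *Delta-Bose gas on a half-line and the KPZ equation: boundary bound states and unbinding transitions*, arXiv:1911.06133.
10. P. Baseilhac, K. Koizumi, *Sine-Gordon quantum field theory on the half-line with quantum boundary degrees of freedom*, arXiv:hep-th/0208005.
11. P. Kattel, *Time-dependent integrable quantum field theories with dynamical boundaries*, arXiv:2610.03870.
12. *On-shell Bethe Ansatz scalar products in open quantum particle models and hyperoctahedral Hall–Littlewood polynomials*, arXiv:2612.35938.
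13. E. K. Sklyanin, *Quantum version of the method of inverse scattering problem*, J. Soviet Math. 19 (1982) 1546.
14. R. L. Hudson, K. R. Parthasarathy, *Quantum Ito's formula and stochastic evolutions*, Commun. Math. Phys. 93 (1984) 301.
15. C. W. Gardiner, M. J. Collett, *Input and output in damped quantum systems*, Phys. Rev. A 31 (1985) 3761.
16. V. I. Rupasov, V. I. Yudson, Sov. Phys. JETP 60 (1984) 927; V. I. Yudson, Sov. Phys. JETP 61 (1985) 1043.
17. S. Teufel, R. Tumulka, *Hamiltonians without ultraviolet divergence for quantum field theories*, arXiv:1505.04847.
18. G. J. Heckman, E. M. Opdam, *Yang's system of particles and Hecke algebras*, Ann. of Math. 145 (1997) 139.
19. L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.
20. D. H. Collingwood, W. M. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.
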